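\documentclass[12pt]{amsart}

\usepackage{a4wide,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tD}{\tilde{\mathcal{D}}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\II}{I\!I}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks

\begin{document}

\title[Strongly $2$-Hopf hypersurfaces in $\C P^n$ and $\C H^n$]{Strongly $2$-Hopf hypersurfaces\\ in complex projective and hyperbolic spaces}
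\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53B25, 53C40, 53C29, 53C35}

\begin{abstract}
We obtain the local classification of strongly $2$-Hopf hypersurfaces in complex projective and hyperbolic spaces of every dimension, and prove that the integrability condition in their definition follows from the other two conditions. In the projective case we also classify strongly $k$-Hopf hypersurfaces whose associated distribution is totally real.
\end{abstract}

\keywords{Complex space form, strongly $2$-Hopf, cohomogeneity one, normal holonomy, Hermitian symmetric space, envelope.}

\maketitle

\section{Introduction}

A useful way of understanding a class of hypersurfaces is to build all of its members from objects of lower dimension. In the complex projective and hyperbolic spaces, the model case is that of Hopf hypersurfaces. Let $M$ be a real hypersurface with unit normal $\xi$ and shape operator $S$, and let $J$ be the complex structure. Then $M$ is Hopf if $J\xi$ is everywhere principal. Such hypersurfaces are obtained as tubes around complex submanifolds~\cite{CR}, from Legendrian submanifolds of the ideal boundary~\cite{Iv}, or by twistor methods~\cite{CKO}.

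Beyond the Hopf case, one considers the spaces $\D=\spann\{J\xi,SJ\xi,S^2J\xi,\dots\}$, whose dimension is usually denoted by $h$. D\'iaz-Ramos, Dom\'inguez-V\'azquez and Vidal-Casti\~neira~\cite{DDV} called $M$ \emph{strongly $2$-Hopf} when:
\begin{enumerate}[{\rm (C1)}]
\item $h=2$ at every point;
\item $\D$ is tangent to a foliation;
\item the eigenvalues of $S\rvert_\D$ have zero derivative in the directions of $\D$.
\end{enumerate}
Requiring $h=k$ in (C1) defines strongly $k$-Hopf hypersurfaces. The main theorem of~\cite{DDV} states that the strongly $2$-Hopf hypersurfaces of $\C P^2$ and $\C H^2$ are, locally, the sets $H\cdot\sigma$, where $H$ acts polarly with cohomogeneity two and $\sigma$ is a generic curve in a section.

Also in dimension two, Ivey and Ryan~\cite{IR} showed that, given (C1) and (C2), condition (C3) follows from the constancy of $\ip{SJ\xi,J\xi}$ along $\D$. In higher dimensions, the results we know of concern special classes: hypersurfaces with $h=2$ and constant principal curvatures~\cite{DD}, and certain ruled hypersurfaces~\cite{IR26},~\cite{PB}. In this paper we remove both the restriction on the dimension and the hypothesis~(C2).

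The statement requires some notation. We normalize the holomorphic curvature to be $4\varepsilon$, $\varepsilon=\pm1$. Let $\V=\C^{n+1}$ carry a Hermitian form $(\cdot,\cdot)$, linear in its first argument, which is positive definite if $\varepsilon=1$ and has signature $(n,1)$ if $\varepsilon=-1$. Put $\ip{\cdot,\cdot}=\re(\cdot,\cdot)$, $|z|^2=\ip{z,z}$ and $\cS=\{|z|^2=\varepsilon\}$. We denote by $\tM\subset\cS$ the preimage of $M$ under the Hopf map. A \emph{lift} of $M$ is a local section $z\colon M\to\tM$.

By a \emph{cone} we mean a complex submanifold $K\subset\V\setminus\{0\}$, not necessarily closed, whose tangent spaces are nondegenerate and contain the position vector. It is \emph{spacelike} if these spaces are positive definite. A \emph{foot-point map} is a submersion $g$ from an open subset of $\V$ to a cone $K$ such that $z-g(z)$ is normal to $K$ at $g(z)$. An \emph{elementary system} in a complex subspace $W\subset\V$ is one of the following sets of maps:
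\begin{enumerate}[{\rm (E1)}]
\item $\{g\}$, where $g$ is a foot-point map to a spacelike cone contained in $W$;
\item $\{g,\pr_W-g\}$, where $g$ is as in (E1), $W$ is positive definite, and $\pr_W$ is the orthogonal projection onto $W$;
\item $\{s_1u_1,\dots,s_ru_r\}$, where $W$ is positive definite and is unitarily identified with the tangent space of an irreducible Hermitian symmetric space of rank $r$, and $\pr_Wz=\sum s_ju_j$ is the spectral decomposition (see \S\ref{subsec:hss}; for matrices this is the singular value decomposition).
\end{enumerate}
Choose elementary systems in mutually orthogonal subspaces, and $k$ disjoint sets of their maps. Let $e_1,\dots,e_k$ be the sums of these sets, and $e_0=z-e_1-\dots-e_k$. On an open set where $\varepsilon|z|^2>0$ and no $e_j$ vanishes, we call $(e_0,\dots,e_k)$ a \emph{standard resolution}.

\begin{maintheorem}
Let $M$ be a real hypersurface of $\C P^n$ or $\C H^n$, $n\geq2$, satisfying {\rm (C1)} and {\rm (C3)}. Then $M$ satisfies {\rm (C2)}. Moreover, around each point of an open and dense subset, $M$ is of one of the following types, the last three of which occur only in $\C H^n$.
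\begin{enumerate}[\rm (i)]
\item $\tM$ is given in $\cS$ by $(|e_0|^2,|e_1|^2,|e_2|^2)\in\sigma$. Here $(e_0,e_1,e_2)$ is a standard resolution, and $\sigma$ is a curve in the plane $x_0+x_1+x_2=\varepsilon$ along which no $dx_j$ vanishes.

\item $\tM$ is regularly parametrized by $xz'+y\xi'+ru$. Here $\V=V_0\oplus V_1$ is an orthogonal splitting with $V_1$ positive definite, and $u$ runs over the unit sphere of $V_1$. The vectors $z'$ and $\xi'$ are the position and unit normal of $\tM'\subset V_0$, where $M'$ is a Hopf hypersurface with constant Hopf principal curvature in $(-2,2)$. Finally, $(x,y,r)$ runs over a curve $\sigma$ in $\{-x^2+y^2+r^2=-1,\ r>0\}$ along which $dr\neq0$.

\item There are a lift $z$, a map $(\ell,r)\colon M\to\Gamma$ and a nowhere zero function $\lambda$ such that
\[
(z,\ell)=1,\qquad |g(z)|=r,\qquad \ip{z,d\ell}=\lambda\,dr\ \text{ on }T_{(\ell,r)}\Gamma.
\]
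Here $g$ is a foot-point map to a spacelike cone $K$, and $\Gamma$ is a submanifold of $K^\perp\times(0,\infty)$ on which $(\ell,\ell)=(d\ell,\ell)=0$.

\item There are a lift $z$ and a map $(f,c)\colon M\to\Gamma$ such that
\[
(z,f)=c,\qquad \ip{z,df}=dc\ \text{ on }T_{(f,c)}\Gamma.
\]
Here $\Gamma$ is a submanifold of $\V\times\R$ on which $(f,f)=1$ and $(df,f)=0$. It is developable along null lines, in the sense that there is $\eta\colon\Gamma\to\V\setminus\{0\}$ such that $\ip{\eta,df}=0$ and both $(\eta,0)$ and $(d\eta,0)$ are tangent to $\Gamma$.
\end{enumerate}
Conversely, every hypersurface of one of these types is strongly $2$-Hopf.
\end{maintheorem}

The equations in (iii) and (iv) present $M$ as an envelope, whose points are recovered from $\Gamma$ without any integration. For $n=2$, the first assertion of the Main Theorem, combined with~\cite{DDV}, has the following consequence.

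\begin{corollary}
A real hypersurface of $\C P^2$ or $\C H^2$ satisfying {\rm (C1)} and {\rm (C3)} is, around every point, of the form $H\cdot\sigma$ for a polar action of cohomogeneity two.
\end{corollary}

In higher dimensions the class is much larger. For instance, a generic relation between two singular values of a complex matrix of unit norm and size at least $3\times3$ defines a strongly $2$-Hopf hypersurface. The characterization by cohomogeneity one fails as soon as $n\geq3$.

\begin{corollary}\label{cor:killing}
For each $n\geq3$, both $\C P^n$ and $\C H^n$ contain strongly $2$-Hopf hypersurfaces for which the space of ambient Killing fields tangent to them is one-dimensional.
\end{corollary}

Our method also applies to larger values of $h$ when $\ip{J\D,\D}=0$. This condition is automatic if $h=2$.

\begin{theorem}\label{th:k}
Let $M\subset\C P^n$ be strongly $k$-Hopf, $k\geq2$, with $\D$ totally real. Around each point of an open and dense subset, $\tM$ is given by $(|e_0|^2,\dots,|e_k|^2)\in\sigma$, where $(e_0,\dots,e_k)$ is a standard resolution and $\sigma$ is a hypersurface of $\{x_0+\dots+x_k=1\}$ nowhere tangent to a vector $\partial_j-\partial_l$, $j\neq l$. Conversely, all such hypersurfaces are strongly $k$-Hopf with $\D$ totally real.
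\end{theorem}

We do not know whether the assumption that $\D$ is totally real can be dropped for $k\geq3$. For $k=2n-1$, this is a case of the classification problem for hypersurfaces with constant principal curvatures.

Two ideas are taken from earlier work. The division into cases by the Jordan form of a lifted shape operator follows~\cite{DDS}. The use of the normal holonomy of complex cones comes from Console, Di Scala and Olmos~\cite{CDO}. In the definite case, the splitting and rigidity steps of Section~\ref{sec:resolutions} correspond to results of Di Scala and Vittone~\cite{DV}. The hyperbolic case with zero relative nullity was studied by Casta\~neda-Montoya and Olmos~\cite{CO}. We need arbitrary nullity, and give a direct argument valid for both signatures.

Section~\ref{sec:preliminaries} fixes notation and states the results that we quote. In Section~\ref{sec:LeviCivita} we prove that $\D$ is integrable. In \S\ref{subsec:construction} we check the examples, and in \S\ref{subsec:equations} we characterize them, up to the description of certain decompositions of the position vector, which is given in Section~\ref{sec:resolutions}. Section~\ref{sec:applications} contains the proof of Corollary~\ref{cor:killing} and some explicit examples.

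\section{Preliminaries}\label{sec:preliminaries}

All arguments are local. A statement holds \emph{generically} if it holds around each point of an open and dense subset. In proving such a statement we may pass to smaller open sets, and thus assume that the maps involved have constant rank.

\subsection{Lifts of real hypersurfaces}

Let $D$ be the flat connection of $\V$. We identify vector fields along $M$ with their horizontal lifts. The normal bundle of $\tM$ in $\V$ is spanned by the parallel fields $z$ and $\xi$. The self-adjoint endomorphism $A=d\xi$ of $T\tM$ satisfies
\[
A(iz)=i\xi,\qquad AX=-SX+\varepsilon\ip{X,i\xi}\,iz\quad\text{for horizontal }X.
\]
We write $T(X,X')=(\nabla_XA)X'$. By the Codazzi equation, $\ip{T(\cdot,\cdot),\cdot}$ is totally symmetric.

Suppose that $h=k$. The fields $v_j=A^j(iz)$, $j\geq0$, span $\tD=\R iz\oplus\D$, commute with $v_0$, and satisfy
\begin{equation}\label{eq:v01}
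D_Xv_0=iX,\qquad D_Xv_1=iAX.
\end{equation}
Let $P$ be the characteristic polynomial of $A\rvert_{\tD}$, and put $m_j=\ip{v_j,v_0}$, so that $\ip{v_j,v_l}=m_{j+l}$. The functions $m_j$ determine $P$ and the eigenvalues of $S\rvert_\D$. The orthogonal complement $\cH$ of $\tD$ in $T\tM$ is positive definite and $A$-invariant. Adjoints of endomorphisms of $\cH$ are denoted by an asterisk.

Assume that $\D$ is totally real. Then $R=i\tD$ is orthogonal to $\tD$ and contains $z$ and $\xi$. We have $\cH=\mathcal Y\oplus E$, where $\mathcal Y=R\cap T\tM$ has rank $k-1$ and $E=(R\oplus iR)^\perp$ is complex. We denote by $\varphi$ the skew-adjoint endomorphism of $\cH$ that is $0$ on $\mathcal Y$ and $i$ on $E$.

\subsection{Hermitian symmetric spaces and normal holonomy}\label{subsec:hss}

Let $W$ be the tangent space of an irreducible Hermitian symmetric space of rank $r$. The first three facts below belong to the spectral and Peirce theory of Jordan triple systems; see~\cite{Lo} and~\cite[\S2]{DV}.
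\begin{enumerate}[{\rm (F1)}]
\item The orbits of the complexified isotropy group are the sets $O_0,\dots,O_r$ of elements of given rank. Each $w$ in an open dense set has a unique spectral decomposition $w=\sum s_ju_j$, where $s_1>\dots>s_r>0$ and the $u_j\in O_1$ are unit vectors, orthogonal in the Jordan sense. It is smooth and equivariant under the isotropy group.
\item On this set, the foot-point maps to $O_p$ are locally the sums of $p$ of the terms $s_ju_j$. For $l\neq j$, the vector $u_l$ is normal to $O_1$ at $u_j$.
\item For $l\neq j$, the shape operator of $O_1$ at $u_j$ with respect to $u_l$ is nonzero, and its eigenvalues belong to $\{0,1,-1\}$. (It is the Peirce involution on the joint Peirce space of $u_j$ and $u_l$, and zero on its complement.)
\item A full complex submanifold of a complex projective space with nonzero parallel second fundamental form is congruent to an open part of $\mathbb P(O_1)\subset\mathbb P(W)$ for some such $W$ (Nakagawa and Takagi~\cite{NT}; see also~\cite{CD}).
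\item Let $C\subset\V$ be a cone on which $\varepsilon|z|^2>0$. Its normal spaces are positive definite and split orthogonally into complex subspaces $\nu^0\oplus\nu^1\oplus\dots\oplus\nu^d$. The restricted normal holonomy group is a product $K_1\times\dots\times K_d$, where $K_b$ acts on $\nu^b$ as the isotropy representation of an irreducible Hermitian symmetric space, and trivially on the other summands.
\end{enumerate}
Fact (F5) is the normal holonomy theorem of Olmos~\cite{Ol}. For $\varepsilon=-1$ we use its extension in~\cite[\S2.3]{CO}, which applies because the shape operators vanish on $\C z$ and $z^\perp$ is positive definite. The factors are Hermitian because the holonomy commutes with $i$.

\section{Integrability of $\D$ for a hypersurface with $h=2$}\label{sec:LeviCivita}

Throughout this section $M$ satisfies (C1) and (C3). Our aim is to prove (C2).

\begin{lemma}\label{lem:parallel}
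For all $j,l$, the vector $D_{v_j}v_l$ is orthogonal to $\tD$. In particular, $P$ and the functions $m_j$ are constant along $\tD$.
\end{lemma}

\begin{proof}
Let $X\in\tD$. By~\eqref{eq:v01}, $T(X,v_0)\perp\tD$. If $U$ is a unit eigenfield of $S\rvert_\D$, then $AU\in\spann\{U,v_0\}$ and $\ip{D_XU,v_0}=-\ip{U,iX}=0$. Hence $\ip{T(X,U),U}=X\ip{AU,U}=0$ by (C3). As $\D$ has rank two, the symmetric tensor $\ip{T(\cdot,\cdot),\cdot}$ vanishes on $\tD$. Now use $\nabla_Xv_{l+1}=T(X,v_l)+A\nabla_Xv_l$ and induction.
\end{proof}

Thus $Z=[v_1,v_2]$ is a section of $\cH$, and (C2) means that $Z=0$. Let $Y$ be the tangential part of $-iv_2$, which spans $\mathcal Y$.

Fix a point, and a real root $\mu$ of $P$ at that point, of the largest possible multiplicity. For the rest of this section we replace $\xi$ by $\xi-\mu z$, and hence $A$ by $A-\mu$, and redefine $v_j$, $m_j$ and $P$ accordingly. This does not affect $Y$, $Z$, \eqref{eq:v01} or Lemma~\ref{lem:parallel}. At the chosen point we now have
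\[
P(t)=tQ(t),\qquad Q(t)=t^2-st+a.
\]
Let $\Sigma$ be the set where $P$ equals this fixed polynomial. It is invariant under the local flows of $v_1$, $v_2$ and $Z$, so identities on $\Sigma$ can be differentiated along these fields. \emph{All identities below are understood on $\Sigma$}, where $v_3=sv_2-av_1$.

Write $\nabla_j$ for the $\cH$-component of $D_{v_j}$. From~\eqref{eq:v01} and $T(v_1,v_2)=T(v_2,v_1)$ we get
\begin{equation}\label{eq:LC}
\begin{gathered}
\nabla_1v_1=-Y,\qquad \nabla_2v_1=-sY,\qquad \nabla_1v_2=Z-sY,\\
\nabla_2v_2=(s-A)Z-(s^2-a)Y.
\end{gathered}
\end{equation}
Therefore $T(v_1,v_0)=-Y$, and
\begin{gather*}
T(v_1,v_1)=Z+(A-s)Y,\qquad T(v_1,v_2)=(s-A)Z+(sA-s^2+a)Y,\\
T(v_2,v_2)=(s-A)^2Z+\bigl((s^2-a)A-s^3+2as\bigr)Y.
\end{gather*}
For $X\in\cH$ we have
\begin{equation}\label{eq:transverse}
\ip{D_Xv_1,v_l}=\ip{AX,-iv_l},\qquad \ip{D_Xv_2,v_l}=\ip{T(v_1,v_l),X}+\ip{AX,-iv_{l+1}}.
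\end{equation}
Differentiating $m_3=\ip{v_1,v_2}$, $m_4=\ip{v_2,v_2}$ and $m_5=\ip{Av_2,v_2}$, we find that their gradients are $G_2$, $2sG_2-2G_1$ and $(3s^2-2a)G_2-4sG_1+G_0$, respectively, where
\[
G_2=Z+(3A-s)Y,\qquad G_1=AZ+(sA-a)Y,\qquad G_0=A(AZ+aY).
\]
Hence each $G_l$ is orthogonal to $Z$ and to $[v_1,Z]$. With $p=\ip{AZ,Y}$ and $q=\ip{Z,Y}$, orthogonality to $Z$ reads
\begin{equation}\label{eq:scalars}
|Z|^2=sq-3p,\qquad \ip{AZ,Z}=aq-sp,\qquad |AZ|^2=-ap.
\end{equation}

Let $B_jX$ be the $\cH$-component of $D_Xv_j$, for $X\in\cH$, and put $B=B_2$. Then $B_1=\varphi A$ and $B_3=sB-a\varphi A$. By the Codazzi equation, $\nabla_jA=B_{j+1}-AB_j$ on $\cH$. This operator is self-adjoint, which for $j=1$ gives $B=B^*+2A\varphi A$. Define
\[
x=\varphi Z,\qquad y=\varphi AZ,\qquad u=B^*Y+y-Ax.
\]

\begin{proposition}\label{prop:derivatives}
We have $\nabla_1Y=-x$, $\nabla_2Y=y-sx$, and
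\begin{align}
\nabla_1Z&=(A-s)x+3y-3u,\label{eq:a}\\
B^*Z&=(3A-s)(u-y)-Q(A)x,\label{eq:b}\\
\nabla_2Z&=(A^2+a-s^2)x+2sy-(3A+s)u,\label{eq:c}\\
P'(A)u&=P(A)x,\label{eq:d}\\
\nabla_1(AZ)&=(A+s)y-ax-su,\label{eq:e}\\
\nabla_2(AZ)&=(A^2+s^2-a)y-asx+(2a-s^2-sA)u,\label{eq:f}\\
0&=A\bigl((2a-sA)u+Q(A)y\bigr).\label{eq:g}
\end{align}
\end{proposition}

\begin{proof}
The definition of $Y$ gives $\nabla_jY=-\varphi\nabla_jv_2$, which proves the first two formulas. Put $\mathcal L_j=\nabla_j+B_j^*$. The Lie derivatives of the forms $dm_l$ along $v_j$ vanish, so $\mathcal L_jG_l=0$. Since $\nabla_jA$ is self-adjoint, every section $G$ of $\cH$ satisfies $\mathcal L_j(AG)=A\nabla_jG+B_{j+1}^*G$. Thus $\mathcal L_1G_2$, $\mathcal L_1G_1$, $\mathcal L_2G_2$ and $\mathcal L_2G_1$ give, in this order,
\begin{align*}
0&=\nabla_1Z+3B^*Y-(4A-s)x,\\
0&=A\nabla_1Z+B^*Z+sB^*Y-(sA-a)x,\\
0&=\nabla_2Z+B^*Z+2sB^*Y+(3A-s)(y-sx),\\
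0&=A\nabla_2Z+sB^*Z+aAx+(s^2-a)B^*Y+(sA-a)(y-sx).
\end{align*}
Solving successively we obtain \eqref{eq:a}--\eqref{eq:d}. Equations~\eqref{eq:e} and~\eqref{eq:f} follow from these and from $\nabla_j(AZ)=A\nabla_jZ+(B_{j+1}-AB_j)Z$, where $BZ=B^*Z+2Ay$. Finally,
\[
0=\mathcal L_2G_0-s\mathcal L_1G_0=A\bigl((\nabla_2-s\nabla_1)(AZ+aY)+ay\bigr),
\]
which is~\eqref{eq:g}.
\end{proof}

\begin{proposition}\label{prop:integrable}
The distribution $\D$ is integrable.
\end{proposition}

\begin{proof}
We show that $Z=0$ on $\Sigma$, distinguishing cases according to the roots of $P$.

\emph{Three distinct real roots.} By~\eqref{eq:scalars}, for all $t$,
\[
|(A-t)Z|^2+P'(t)(p-tq)+3qP(t)=0.
\]
Hence the affine function $p-tq$ is nonpositive at the two extreme roots and nonnegative at the middle one. It must vanish identically, and $Z=0$ by~\eqref{eq:scalars}.

\emph{A triple root.} Here $s=a=0$, and~\eqref{eq:scalars} yields successively $AZ=0$, $p=0$ and $Z=0$.

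\emph{A double root.} Here $a=0\neq s$, so $AZ=0$, $y=0$ and $|Z|^2=sq$. By~\eqref{eq:e}, $u=0$. Since $A$ is diagonalizable on $\cH$, equation~\eqref{eq:d} gives $A(A-s)x=0$. Consequently
\[
BZ=B^*Z=0,\qquad \nabla_1Z=(A-s)x,\qquad \nabla_2Z=s(A-s)x.
\]
As $(A-s)x\perp Z$, the function $|Z|^2$ is constant along $v_1$ and $v_2$ on $\Sigma$, and hence along $Z$.

The field $\eta=v_2-sv_1$ satisfies $A\eta=0$. It is orthogonal to $v_1$ and $v_2$, so $\ip{\eta,v_0}\neq0$. By~\eqref{eq:transverse}, the products of $D_Z\eta$ with $v_0,v_1,v_2$ are $-q,0,0$. Its $\cH$-component is $BZ-sy=0$. Both $D_Z\eta$ and $D_{v_1}\eta$ are tangent to $\tM$, because $\eta$ is orthogonal to $Z$, $AZ$, $v_1$ and $Av_1$. Using~\eqref{eq:LC} we conclude that
\[
D_{v_1}\eta=Z,\qquad D_Z\eta=c\eta,\qquad\text{where } c=-q/\ip{\eta,v_0}.
\]
Write $[v_1,Z]=D_{v_1}Z=\nabla_1Z+d_0v_0+d_1v_1+d_2\eta$. By~\eqref{eq:LC}, its products with $v_0,v_1,v_2$ are $0,q,0$. Pairing with $\eta$ gives $d_0=sc$, and pairing with $v_2$ gives $(d_0+sd_1)m_2=0$. Now $m_2\neq0$, since otherwise $v_2\perp\tD$, and so $d_1=-c$. Moreover, $\ip{D_{v_0}\eta,Z}=-q$ and $\ip{(B-s\varphi A)\nabla_1Z,Z}=0$. Therefore
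\[
c|Z|^2=\ip{D_{v_1}D_Z\eta-D_ZD_{v_1}\eta,Z}=\ip{D_{[v_1,Z]}\eta,Z}=-scq-c|Z|^2=-2c|Z|^2.
\]
Thus $q|Z|^2=0$, and $Z=0$ because $|Z|^2=sq$.

\emph{Two nonreal roots.} Here $\Delta=4a-s^2>0$, and $Q(A)$ is invertible on $\cH$. Let $y_0$ be the component of $y$ in $\ker A$. By~\eqref{eq:d}, $u\perp\ker A$, so~\eqref{eq:g} becomes $(2a-sA)u+Q(A)y=ay_0$. Since $2a-st=3Q-P'$, this and~\eqref{eq:d} yield
\begin{equation}\label{eq:u}
3u=Ax-y+y_0,\qquad P'(A)y+A(2a-sA)x=ay_0.
\end{equation}

We first prove that $\kappa=\ip{x,AZ}=-\ip{y,Z}$ vanishes. Note that $x\perp Y,Z$ and $y\perp Y,AZ$. Put $\gamma=\ip{3y-sx,AY}$ and $\zeta=\ip{3y-sx,A^2Z}$. The $\cH$-component of $[v_1,Z]$ is $\nabla_1Z-y=3y-sx-y_0$. We pair it with $G_2$, $G_1$ and $G_0$, and pair the second equation in~\eqref{eq:u} with $Z$:
\begin{align*}
3(\gamma-\kappa)&=\ip{y_0,Z}-s\ip{y_0,Y},& s(\gamma-\kappa)&=-a\ip{y_0,Y},\\
\zeta+a\gamma&=0,& \zeta+a\kappa&=a\ip{y_0,Z}.
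\end{align*}
The second row gives $\kappa-\gamma=\ip{y_0,Z}$. Since $\Delta\neq0$, the first row then gives $\ip{y_0,Y}=\ip{y_0,Z}=0$, so $\gamma=\kappa$. On the other hand, by~\eqref{eq:b} and~\eqref{eq:u},
\[
3B^*Y=4(Ax-y)+y_0,\qquad 3BZ=-2A(3y-sx)+4sy-3ax-sy_0.
\]
Thus $\ip{B^*Y,Z}=\ip{Y,BZ}$ reads $8\kappa=-2\gamma$, and $\kappa=0$.

Next we differentiate $\kappa$ along $v=(2a-s^2)v_1+sv_2$. With $w=Ay-su$, the formulas above give $\nabla_vY=sy-2ax$ and
\[
\nabla_vZ=2\Delta y-asx+(s^2-2a)y_0+sw,\qquad \nabla_v(AZ)=2aw-2a^2x+asy_0.
\]
The skew-adjoint operator $\nabla_v\varphi$ has no component from $E$ to $E$, and maps $Y$ to $-\varphi\nabla_vY$. Hence, by~\eqref{eq:scalars},
\[
|Y|^2\ip{(\nabla_v\varphi)Z,AZ}=\ip{2aZ-sAZ,\,pZ-qAZ}=-\mathcal Q(p,q),
\]
where $\mathcal Q(p,q)=(6a-s^2)p^2-2aspq+2a^2q^2$. This form has determinant $3a^2\Delta$, so it is positive definite. We obtain $0=-v\kappa=\mathcal Q(p,q)/|Y|^2+\Xi$, where
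\begin{align*}
\Xi&=\ip{\nabla_vZ,y}-\ip{x,\nabla_v(AZ)}\\
&=2\Delta|y|^2+\ip{2ax-sy,\,ax-w}+\ip{y_0,(s^2-2a)y-asx}.
\end{align*}
Split $\Xi$ along the eigenspaces of $A\rvert_\cH$. If $x_0$ is the component of $x$ in $\ker A$, the contribution of $\ker A$ is $(6a-s^2)|y_0|^2-2as\ip{x_0,y_0}+2a^2|x_0|^2\geq0$. For an eigenvalue $\lambda\neq0$, equations~\eqref{eq:d} and~\eqref{eq:u} show that the components of $x$, $u$, $y$ are $P'(\lambda)r$, $P(\lambda)r$, $\lambda(s\lambda-2a)r$ for some vector $r$. Those of $2ax-sy$ and $ax-w$ are then
\[
\tfrac12\bigl(3\Delta\lambda^2+(2a-s\lambda)^2\bigr)r\qquad\text{and}\qquad\tfrac14\bigl(5\Delta\lambda^2+(2a-s\lambda)^2\bigr)r.
\]
Hence $\Xi\geq0$. It follows that $p=q=0$, and $Z=0$ by~\eqref{eq:scalars}.
\end{proof}

\section{Strongly $2$-Hopf hypersurfaces}\label{sec:strongly}

From now on $\xi$ is again the unit normal. A \emph{resolution} is a family of smooth maps $e_0,\dots,e_k$ from an open subset of $\V$ to $\V$ such that $\varepsilon|e_0|^2>0$, $|e_j|^2>0$ for $j\geq1$, and
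\[
z=e_0+\dots+e_k,\qquad (e_j,e_l)=(de_j,e_l)=0\quad\text{for }j\neq l.
\]
In that case $2e_j=\grad|e_j|^2$. Hence $de_j$ is self-adjoint, vanishes on $\C e_l$ for $l\neq j$, and is the identity on $\C e_j$.

Standard resolutions are resolutions. Indeed, any two distinct maps $g$, $g'$ of the chosen elementary systems satisfy $(g,g')=(dg,g')=0$ and $(g,z-g)=(dg,z-g)=0$.

\subsection{Construction}\label{subsec:construction}

We prove the converse assertions of the Main Theorem and of Theorem~\ref{th:k}. In each case we determine $\tD$ and check that the functions $m_j$ are constant along it. This gives (C1) and (C3), and for $k=2$ Proposition~\ref{prop:integrable} then gives (C2).

\emph{Type} (i) \emph{and Theorem~\ref{th:k}.} We have $\xi=\sum\mu_je_j$, where $(\mu_0,\dots,\mu_k)$ is conormal to $\sigma$ and depends only on the point of $\sigma$. The condition on $\sigma$ says exactly that the $\mu_j$ are distinct. The fields $ie_j$ commute, annihilate every $|e_l|^2$, and satisfy $A(ie_j)=\mu_j\,ie_j$. So $\tD=\spann\{ie_0,\dots,ie_k\}$ is totally real and integrable, and $m_l=\sum_j\mu_j^l|e_j|^2$ is constant along it. Note that $h<k$ wherever the condition on $\sigma$ fails.

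\emph{Type} (ii). We have $\xi=x_1z'+y_1\xi'+r_1u$, where $(x_1,y_1,r_1)$ is the unit normal of $\sigma$. The operator $A'=d\xi'$ preserves $\spann\{iz',i\xi'\}$, where it has a constant matrix with nonreal eigenvalues. On this plane $A=(x_1+y_1A')(x+yA')^{-1}$. This also has nonreal eigenvalues, because $dr\neq0$ means $xy_1\neq yx_1$. Moreover, $A(iu)=(r_1/r)iu$. Hence $\tD=\spann\{iz',i\xi',iu\}$, and the $m_j$ depend only on the point of $\sigma$, which is constant along $\tD$.

\emph{Type} (iii). Put $u=g(z)/r$, and extend $\ell$ and $u$ to $\tM$ equivariantly, and $r$ and $\lambda$ invariantly. The Hermitian Gram matrix of $z,\ell,u$ is real and invertible, and $(d\ell,\ell)=(d\ell,u)=(du,\ell)=0$. Since $(du,z-ru)=0$, we have $dr=\ip{dz,u}$ and $\ip{dz,iu}=r\ip{du,iu}$. The equations in (iii) show that $\hat\xi=\ell+\lambda u$ is normal to $\tM$. The tangential part $\hat A$ of $d\hat\xi$ is self-adjoint, and the preceding identities give
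\[
\hat A(iz)=i\ell+\lambda\,iu,\qquad \hat A(i\ell)=0,\qquad \hat A(iu)=(\lambda/r)\,iu.
\]
As $\hat A$ is a nonzero multiple of $A$ plus a multiple of the identity, $\tD=\spann\{iz,i\ell,iu\}$. Let $X\in\tD$. Then $Xr=0$, and the normal part of $D_X\hat\xi$ has products $rX\lambda$, $0$, $X\lambda$ with $z,\ell,u$, so it equals $(X\lambda)u$. Since $u$ is not normal, $X\lambda=0$. This suffices, for the $m_j$ are functions of $r$ and $\lambda$.

\emph{Type} (iv). The equations say that $f$ is normal to $\tM$, and that $\ip{z,\eta}=\ip{z,d\eta}=0$ along the lift. The exterior derivative of $\ip{df,if}=0$ gives $\ip{df,i\eta}=0$. So $\ell=-i\eta$ satisfies $(\ell,\ell)=(f,\ell)=(df,\ell)=0$. Also, $(z,\ell)$ is real, and it is nonzero because $z$ is timelike. Rescale $\ell$ so that $(z,\ell)=1$, and extend $f$ and $\ell$ equivariantly. The forms $\ip{df,if}$ and $\ip{dz,i\ell}$ vanish on the lift and equal $1$ on $iz$, so they coincide. Hence the tangential part $\hat A$ of $df$ satisfies
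\[
\hat A(iz)=if,\qquad \hat A(if)=i\ell,\qquad \hat A(i\ell)=0,
\]
and $\tD=\spann\{iz,if,i\ell\}$. For $X\in\tD$, the normal part of $D_Xf$ has products $Xc$, $0$, $0$ with $z,f,\ell$, so it equals $(Xc)\ell$. Since $\ell$ is not normal, $Xc=0$. This suffices, for the $m_j$ are functions of $c$.

\subsection{The structure equations and their solutions}\label{subsec:equations}

Let $M$ be strongly $2$-Hopf, or as in Theorem~\ref{th:k}.

\begin{lemma}\label{lem:leaves}
For all $j,l\geq0$ we have $D_{v_j}v_l=iv_{j+l}$.
\end{lemma}

\begin{proof}
The field $\xi$ is a parallel normal field of each leaf of $\tD$. By the Ricci equation, the second fundamental form of the leaf in $\V$ satisfies $\II(AX,X')=\II(X,AX')$. Thus $\II(v_j,v_l)=\II(v_{j+l},v_0)=iv_{j+l}$. It remains to see that the $v_l$ are parallel on the leaf. For $k=2$ this is Lemma~\ref{lem:parallel}.

In the setting of Theorem~\ref{th:k}, the leaf is Riemannian, and it is flat by the Gauss equation. The restriction of $A$ is a Codazzi tensor on it, and its trace $-\tr S\rvert_\D$ and squared norm $\tr(S\rvert_\D)^2+2$ are constant. Its Laplacian is therefore the Hessian of a constant, and so $0=\frac12\Delta|A|^2=|\nabla A|^2$ on the leaf. Since $v_0$ is parallel there by~\eqref{eq:v01}, so are all the $v_l$.
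\end{proof}

Consider the bundle of algebras $\A=\R[t]/(P)$ over $\tM$. For $a\in\A$ put $e(a)=-i\,a(A)v_0$ and $\tau(a)=\ip{a(A)v_0,v_0}$. Then $e\colon\A\to R$ is an isomorphism, which we extend $\C$-linearly, and
\[
e(1)=z,\qquad e(t)=\xi,\qquad (e(a),e(b))=\tau(ab)\quad\text{for } a,b\in\A.
\]

\begin{proposition}\label{prop:structure}
For every section $a$ of $\A$,
\begin{equation}\label{eq:structure}
de(a)=e(\nabla a+\vartheta a)+\omega_a.
\end{equation}
Here $\nabla$ is a connection on $\A$ with $\nabla(ab)=a\nabla b+b\nabla a$, the $1$-form $\vartheta$ has values in $\A\otimes\C$ and is real on $\cH$, and $\omega_a$ is an $E$-valued $1$-form that is tensorial in $a$ and vanishes on $\tD$. As endomorphisms of $\cH$, we have $\omega_1=\pr_E$, $\omega_t=\pr_EA$, and
\begin{equation}\label{eq:star}
\omega_a^*\varphi\omega_b+\omega_b^*\varphi\omega_a=\varphi\omega_{ab}+\omega_{ab}^*\varphi.
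\end{equation}
\end{proposition}

\begin{proof}
Let $\omega_a$ be the $E$-component of $de(a)$, which vanishes on $\tD$ by Lemma~\ref{lem:leaves}. Define $\vartheta$ by $dz=e(\vartheta)+\omega_1$, and $\nabla$ by~\eqref{eq:structure}. We must show that $\nabla$ is real and satisfies the product rule.

Let $\theta$ be the linear map from $\R[s,t]$ to complex $1$-forms given by $\theta(a(s)b(t))=(de(a),e(b))$. By Lemma~\ref{lem:leaves}, the Lie derivative of $\theta(F)$ along $v_m$ is $i\theta((s^m-t^m)F)$. Now $\theta(s-t)$ is purely imaginary, because $\ip{d\xi,z}=\ip{dz,\xi}=0$. Put $F_{lm}=(s-t)^l(s^m-t^m)$ for $l,m\geq1$. Repeated differentiation shows that $\theta(F_{lm})$ is real for odd $l$, when $F_{lm}$ is symmetric, and purely imaginary for even $l$, when $F_{lm}$ is antisymmetric.

On the other hand, differentiating $(e(a),e(b))=\tau(ab)$ gives $\theta(F(s,t))+\overline{\theta(F(t,s))}=0$ whenever $F(t,t)=0$. For such $F$, the form $\theta(F)$ is thus purely imaginary if $F$ is symmetric, and real if $F$ is antisymmetric. Hence $\theta(F_{lm})=0$. The $F_{lm}$ span the ideal generated by $(s-t)^2$, so $\theta$ vanishes on this ideal. It follows also that $\theta$ is real on the ideal generated by $s-t$.

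We can therefore write $\theta((s-t)b(t))=\tau(\beta b)$ for an $\A$-valued $1$-form $\beta$, and Taylor's formula gives $\theta(a(s)b(t))=\tau((\vartheta a+\beta a')b)$. So $\nabla a=da+\beta a'$ for every polynomial $a$ whose coefficients are functions, which proves our claim. Finally, \eqref{eq:star} is the exterior derivative, evaluated on $\cH$, of the identity $\ip{de(a),ie(b)}=\ip{dz,ie(ab)}$.
\end{proof}

By the product rule, idempotent sections of $\A$ are parallel. Generically the multiplicities of the roots of $P$ are constant, and we treat each possibility in turn.

\subsubsection*{Simple roots}
Here $\A$ is locally the trivial bundle with fiber $\R^{k+1}$ or $\C\times\R$, and its constant sections are parallel by the product rule. For such a section, $d\tau(a)=2\tau(a\re\vartheta)$. Fix $o\in\tM$ and write $\tau(a)=\tau_o(w^2a)$, where $w$ is a local $\A$-valued function with $w(o)=1$. Then $\re\vartheta=dw/w$, so $\ker dw=\tD\oplus E$.

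For constant $a$ put $\hat e(a)=e(a/w)$. By~\eqref{eq:structure}, $d\hat e(a)$ has no component in $R$, and it equals $\omega_{a/w}$ on $\cH$. The exterior derivative of $\ip{d\hat e(a),\hat e(b)}=0$ gives $\omega_a^*\omega_b=\omega_b^*\omega_a$ for all $a,b$. Taking $b=1$ we see that $\omega_a$ is self-adjoint, so it vanishes on $\mathcal Y$. Since $z=\hat e(w)$, we get $\ker d\hat e=\mathcal Y$. Thus $\tM$ is locally the product of $\mathcal N=w^{-1}(1)$ and the $(k-1)$-dimensional image of $w$, and it is parametrized by $(q,w)\mapsto\hat e_q(w)$.

Suppose that all roots are real, and let $\iota_0,\dots,\iota_k$ be the primitive idempotents, numbered so that $\varepsilon\tau(\iota_0)>0$. The map $\mathcal N\times\R^{k+1}\to\V$, $(q,w)\mapsto\hat e_q(w)$, is a local diffeomorphism at $(o,1)$. In these coordinates the maps $e_j=w_j\hat e_q(\iota_j)$ form a resolution, by~\eqref{eq:structure}. Moreover, $|e_j|^2=w_j^2\tau_o(\iota_j)$, so $\tM$ is given by $(|e_0|^2,\dots,|e_k|^2)\in\sigma$ for some $\sigma$. As $h=k$, the condition on $\sigma$ holds by \S\ref{subsec:construction}. We will see in Theorem~\ref{th:resolutions} that the resolution is generically standard. This gives type (i), and also Theorem~\ref{th:k}, since for $\varepsilon=1$ the roots of $P$ are always real and simple.

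\subsubsection*{Exactly one simple real root}
Now $k=2$, $\varepsilon=-1$ and $\A=\B\times\R\iota$. Here $\iota$ is idempotent, $\B=\spann\{1-\iota,\jmath\}$, and $\jmath^2=-\kappa(1-\iota)$, with $\kappa=1$ for nonreal roots and $\kappa=0$ for a double root. The plane $e(\B)$ is indefinite, so $e(\iota)$ is spacelike.

Put $L=\omega_\iota$. For $b\in\B$ we have $(de(\iota),e(b))=0$, whose exterior derivative gives $L^*\omega_b=\omega_b^*L$. For $b=1-\iota$ this says that $L$ is self-adjoint, and so $L\mathcal Y=0$. Since $\jmath\in\spann\{1,t,\iota\}$, the operator $L'=\omega_\jmath\rvert_E$ is self-adjoint too, and it commutes with $L$. By~\eqref{eq:star}, $2L\varphi L=\varphi L+L\varphi$, so $F=\im L$ is complex.

On $F$ consider the self-adjoint operators $G=(1-L)L^{-1}$ and $G'=L'L^{-1}$. They anticommute with $\varphi$, by~\eqref{eq:star} for the pairs $(\iota,1-\iota)$ and $(\iota,\jmath)$. The pairs $(\jmath,\jmath)$ and $(1-\iota,1-\iota)$ give $L'\varphi L'+\kappa(1-L)\varphi(1-L)=0$, whence
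\begin{equation}\label{eq:squares}
G'^2+\kappa G^2=0.
\end{equation}

Let $\kappa=1$. Then $L$ is the identity on $F$, and the discussion of simple roots applies. On $\mathcal N$, the differentials of $e(1-\iota)$ and $e(\iota)$ are the projections onto the complementary subbundles $ie(\B)\oplus(E\ominus F)$ and $\R ie(\iota)\oplus F$. These two maps therefore identify $\mathcal N$ locally with a product $\mathcal N_0\times\mathcal N_1$. As $(e(1-\iota),e(\iota))=0$, the complex spans $V_0$ and $V_1$ of the factors are orthogonal, and inspection of the tangent spaces shows that $\V=V_0\oplus V_1$.

Thus $\mathcal N_1$ is open in a sphere of $V_1$. The normal space of $\mathcal N_0$ in $V_0$ is $e(\B)$, and $\mathcal N_0$ is homothetic to an open part of some $\tM'$. By Lemma~\ref{lem:leaves}, $d\xi'$ preserves $ie(\B)$ and acts on it as a constant nonreal element of $\B\cong\C$. So $M'$ is Hopf, its Hopf principal curvature $\alpha$ is constant, and $t^2+\alpha t+1$ has no real roots. The parametrization $\hat e_q(w)$ is then the one in (ii), and $dr\neq0$ because $e(\iota)$ is not normal to $\tM$.

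Let $\kappa=0$. Normalize $\jmath$ by $\tau(\jmath)=1$, and put $\ell=e(\jmath)$, $r=|e(\iota)|$ and $u=e(\iota)/r$. The product rule gives $\nabla\jmath\in\R\jmath$. Hence $(z,\ell)=1$ and $(\ell,\ell)=(d\ell,\ell)=(\ell,u)=0$. Generically, the rays through the values of $e(\iota)$ form a spacelike cone $K$ with tangent spaces $\C u\oplus F$. The vector $z-e(\iota)$ is normal to $K$, and its shape operator is $0$ on $\C u$ and $1-L^{-1}$ on $F$. As $1$ is not an eigenvalue, $z$ is not a focal point, and $e(\iota)$ extends to a foot-point map $g$.

By~\eqref{eq:squares}, $L'F=0$. So for $X\in F$ we have $D_X\ell\in\R\ell$, and in fact $D_X\ell=0$ because $(z,\ell)=1$. Also $Xr=\ip{X,u}=0$. Take the lift of $M$ on which $(\ell,o)>0$, for a fixed $o\in\tM$. It is tangent to $F$. Let $\Gamma$ be the image of $(\ell,r)$ on this lift. Then $((\ell,r),[u])\colon M\to\Gamma\times\mathbb P(K)$ is a submersion, so $(\ell,u)=0$ implies that every $\ell$ is orthogonal to all of $K$. Since $t$ generates $\A$, its coefficients on $\jmath$ and $\iota$ in the basis $1,\jmath,\iota$ are nonzero. Hence $\ell+\lambda u$ is normal for some $\lambda\neq0$, and $0=\ip{dz,\ell+\lambda u}=-\ip{z,d\ell}+\lambda\,dr$. This is (iii).

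\subsubsection*{A triple root}
Since $R$ has signature $(2,1)$, we can choose $\delta\in\spann\{1,t\}$ with $\delta^3=0$ and $\tau(\delta^2)=1$. Put $f=e(\delta)$, $\ell=e(\delta^2)$ and $c=\tau(\delta)$. Then $z$ and $f$ span the normal bundle. The product rule shows that $\nabla$ preserves the ideals $(\delta)$ and $(\delta^2)$, so
\begin{equation}\label{eq:triple}
(d\ell,\ell)=(d\ell,f)=0,\qquad \ip{df,if}=\ip{dz,i\ell}.
\end{equation}
Let $C=\delta(A)\rvert_\cH$, $N=\omega_{\delta^2}$, $\Theta=\varphi N$ and $I=\im N$. From the exterior derivative of $\ip{d\ell,f}=0$ and from~\eqref{eq:star} we get
\begin{equation}\label{eq:CN}
CN=N^*C,\qquad C\Theta=\Theta^*C,\qquad 2C\varphi C=\Theta-\Theta^*,\qquad I\perp\varphi I.
\end{equation}
We claim that, generically, $C\varphi C=0$ and $C(\varphi I)=\varphi I$.

The time $s$ flow of the field $if$ leaves $\ell$, $E$ and $I$ unchanged, and replaces $f$ by $f+is\ell$. Hence it pulls $\omega_\delta$ back to $\omega_\delta+is\,\omega_{\delta^2}$. The linear map $w\mapsto(\omega_{\delta^2},w)$ is injective on $I$, so $w\mapsto(\omega_\delta+is\,\omega_{\delta^2},w)$ is injective for all but finitely many $s$. Thus, generically, no nonzero $w\in I$ satisfies $Cw=C\varphi w=0$.

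If $CX=0$, then $CNX=C\varphi NX=0$ by~\eqref{eq:CN}. Hence $NX=0$, and then $\Theta^*X=0$, that is, $X\perp\varphi I$. On the other hand, $C$ maps $I\oplus\varphi I$ into $\im N^*$, so its kernel there has dimension at least $\dim I$. Therefore $CI=0$, and $C$ is injective on $\varphi I$. In particular, $\varphi C$ takes values in $(\varphi I)^\perp=\ker\Theta^*$, where $\Theta=2C\varphi C$. For $X\in(\varphi I)^\perp$ we obtain $\Theta\varphi CX=C\varphi\Theta X=-CNX=0$, and so
\[
|\Theta X|^2=2\ip{\varphi CX,C\Theta X}=2\ip{\Theta\varphi CX,CX}=0.
\]
Hence $C\varphi C$ vanishes on $(\varphi I)^\perp$, and $C(\varphi I)\subset\im\Theta^*\subset\varphi I$. Since $CI=0$, the claim follows.

The form $\psi=\ip{df,if}$ is closed. Indeed, $d\psi$ vanishes on $\cH\times\cH$ because $C\varphi C=0$, and on $\tD\times T\tM$ because $df(\tD)=\spann\{if,i\ell\}$ and $df\perp f,\ell$. As $\psi(iz)=1$, an integral manifold of $\psi$ is a lift of $M$. By~\eqref{eq:triple}, its tangent bundle is $\spann\{if,i\ell\}\oplus\cH$. Let $\Gamma$ be the image of $(f,c)$ on this lift. Then $(f,f)=1$, $(df,f)=0$, $(z,f)=c$ and $\ip{z,df}=dc$.

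It remains to check that $\eta=i\ell$ has the required properties. By~\eqref{eq:triple}, $\ip{\eta,df}=0$. The differential of $(f,c)$ maps $if$ to $(\eta,0)$ and $i\ell$ to $0$, and $\ell$ is constant along $if$ and $i\ell$. For $X\in\cH$ we have $D_X\eta\in\varphi NX+\R\eta$. Since $\ker C\subset\ker N$, the line $\R\eta$ is constant on the fibers of $(f,c)$, so a multiple of $\eta$ descends to $\Gamma$. Finally, let $X\in\varphi I$. As $CX\in E$, the normal part of $D_Xf$ is orthogonal to $f$ and $\ell$, so it vanishes. Thus $(f,c)$ has derivative $(CX,0)$ along $X$, and $\varphi I\times\{0\}$ is tangent to $\Gamma$. Therefore $(d\eta,0)$ is tangent to $\Gamma$, and $M$ is of type (iv).

\section{Resolutions}\label{sec:resolutions}

The following result completes the proofs of the Main Theorem and of Theorem~\ref{th:k}.

\begin{theorem}\label{th:resolutions}
Every resolution is generically standard.
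\end{theorem}

We begin with the basic properties of the operators $L_j=de_j$.

\begin{lemma}\label{lem:L}
The $L_j$ commute, are diagonalizable and have complex images. The product of three of them with distinct indices is zero. Generically, $e_j$ is a foot-point map to a cone $C_j$ with tangent space $\im L_j$ and normal space $\ker L_j$, which is spacelike for $j\geq1$. Along curves tangent to $\im L_j$, each $e_l$ with $l\neq j$ is a parallel normal field of $C_j$, with shape operator $-L_lL_j^{-1}$.
\end{lemma}

\begin{proof}
Each $L_j$ is self-adjoint, and scalar on each $\C e_l$. The orthogonal complement of these lines is positive definite, so $L_j$ is diagonalizable. The exterior derivative of $(de_j,e_l)=0$ gives $L_jL_l=L_lL_j$ and $L_jiL_l+L_liL_j=0$. Summing over $l\neq j$ we get $2L_jiL_j=iL_j+L_ji$, so $\ker L_j$ and $\im L_j$ are complex. On $\im L_j$ the commuting operators $G_l=L_lL_j^{-1}$, $l\neq j$, anticommute with $i$. For $m\neq j,l$ they satisfy $G_liG_m+G_miG_l=0$, and hence $G_lG_m=0$. The remaining assertions follow from the constant rank theorem and the fact that $L_l$ preserves $\im L_j$.
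\end{proof}

\begin{proposition}\label{prop:rigidity}
Let $e_1=s_1u_1$ and $e_2=s_2u_2$, with $|u_j|^2=1$ and $s_j>0$, be two terms of a resolution. Suppose that the operator $-(s_2/s_1)L_1L_2^{-1}$ on $\im L_2$ is nonzero and has its eigenvalues in $\{0,1,-1\}$. Then, generically, $C_2$ spans a positive definite subspace $W$, and $C_2$ is open in $O_1$ for some identification of $W$ as in {\rm (E3)}.
\end{proposition}

\begin{proof}
Consider $X=\mathbb P(C_2)$. It is a K\"ahler submanifold of $\{|u|^2=1\}/S^1$, a possibly indefinite complex space form of holomorphic curvature $4$. Its normal space at $[u_2]$ is $\ker L_2$. Let $\II$ and $S_w$ denote its second fundamental form and shape operators. The operator in the statement is $S_{u_1}$, extended by zero on $\C u_2$. Let $m>0$ be its rank, which is locally constant. We claim that
\begin{equation}\label{eq:rigid}
\tr(S_{u_1}S_w)=m\ip{u_1,w}\ \text{ for all normal }w,\qquad \ip{\nabla\II,u_1}=0.
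\end{equation}

On a fiber of $e_2$, the vector $z'=z-e_2$ ranges over an open subset of the normal space. By Lemma~\ref{lem:L}, $S_{z'}$ commutes with $S_{u_1}$, and $\tr(S_{u_1}S_{z'})=ms_1$. Differentiate this equation in the direction $w$. Since $S_{u_1}$ has constant spectrum, its derivative is a commutator with $S_{u_1}$, and does not contribute to the trace. As $ds_1(w)=\ip{u_1,w}$, the first identity follows.

By the Codazzi equation, $\ip{\nabla\II,u_1}$ is the real part of a symmetric complex trilinear form. By Lemma~\ref{lem:L}, the spectrum of $S_{u_1}$ is preserved by parallel transport of $u_1$ along short curves. So this form vanishes if two arguments lie in the same eigenspace $T_0$, $T_1$ or $T_{-1}=iT_1$ of $S_{u_1}$. By complex linearity it vanishes if two arguments lie in $T_0$, or two in $T_1\oplus T_{-1}$. Hence it is zero, which proves~\eqref{eq:rigid}.

Write~\eqref{eq:rigid} as $\Psi(u_1)=0$, where $\Psi$ is a bundle map defined on the normal bundle. Differentiating along parallel transport, we see that $u_1$ lies in $\nu'=\bigcap_{l\geq0}\ker\nabla^l\Psi$. Generically this is a parallel complex subbundle. For $w\in\nu'$ we have $m|w|^2=\tr S_w^2$, and $S_w=0$ forces $w=0$. So $\nu'$ is positive definite.

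Let $w'\in\nu'$, and let $w''$ be a normal vector orthogonal to $\nu'$. By the Ricci equation, $S_{w''}$ commutes with $S_{w'}$ and with $S_{iw'}=iS_{w'}$, so $S_{w''}S_{w'}=0$. The nonzero complex distribution $T'=\sum_{w'\in\nu'}\im S_{w'}$ is parallel, because $\ip{\nabla\II,\nu'}=0$. Its orthogonal complement $T''$ satisfies $\II(T',T'')=0$ and $\II(T',T')\perp\II(T'',T'')$. A plane spanned by a vector of $T'$ and a vector of $T''$ would have curvature $0$ by parallelism, and curvature $1$ by the Gauss equation. Hence $T''=0$.

It follows that $\II$ is parallel and that its values span $\nu'$. The positive definite space $W=\im L_2\oplus\nu'$ is therefore constant, and (F4) applies to $X\subset\mathbb P(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:resolutions}]
We argue by induction on $k$, the case $k=0$ being trivial. Take $C_0$ simply connected, and identify the domain with an open subset of the normal bundle of $C_0$. The horizontal distribution is $\im L_0$. Split the normal bundle into parallel subbundles $\nu^0,\dots,\nu^d$ as in (F5), and write accordingly $z=e_0+\eta^0+\dots+\eta^d$.

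\emph{Step $1$: splitting.} Since the $\nu^b$ are parallel, the nonzero maps among $e_0,\eta^0,\dots,\eta^d$ form a resolution. For $b\neq b'$, the product $d\eta^b\,d\eta^{b'}$ vanishes on $\ker L_0$, where the factors are the projections onto $\nu^b$ and $\nu^{b'}$. It also vanishes on $\im L_0$, by Lemma~\ref{lem:L}. So $z\mapsto(\eta^b(z),\eta^{b'}(z))$ is a submersion into the product of the two images. As $\eta^b(z)$ and $\eta^{b'}(z)$ are always orthogonal, the complex spans $W_b$ of the images are mutually orthogonal.

For $w\in\nu^0$, the Ricci equation gives $[S_w,S_{iw}]=0$, so $S_w=0$. Hence $\nu^0=W_0$ is a constant positive definite subspace, and $\eta^0=\pr_{W_0}z$. If $\nu^b$, $b\geq1$, corresponds to a symmetric space of rank one, then $\{\eta^b\}$ is a system of type (E1) in $W_b$, by Lemma~\ref{lem:L}.

\emph{Step $2$: factors of higher rank.} The spectral decomposition in each $\nu^b$ is invariant under parallel transport. So, by (F2), replacing $\eta^b$ by its spectral terms gives again a resolution. Any two of these terms satisfy the hypothesis of Proposition~\ref{prop:rigidity}. Indeed, the operator in question vanishes on the part of its domain in $\im L_0$, by Lemma~\ref{lem:L}, and it is given by (F3) on the part in $\ker L_0$.

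Thus the cone of each term is open in the set $O_1$ of some positive definite space $W$. Fix one term. In every fiber of $\nu^b$, the rank one elements form a connected complex manifold, an open part of which lies in the algebraic set $O_1\cup\{0\}$. So all of them lie in $O_1$. Hence $W=W_b$, and the cones of the other terms are contained in $O_1$. By symmetry all these cones have the same dimension, so they are open in $O_1$. By (F2), the spectral terms of $\eta^b$ are spectral terms of $\pr_{W_b}z$, and thus belong to a system of type (E3).

\emph{Step $3$: the given terms.} For $j\geq1$, the function $|e_j|^2$ is annihilated by horizontal vector fields and by their iterated brackets. Since $C_0$ is analytic, these brackets yield the whole holonomy algebra~\cite[Ch.~II, \S10]{KN}. So on each fiber $|e_j|^2$ is locally invariant under $K_1\times\dots\times K_d$, and its gradient $2e_j$ is equivariant.

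The restrictions of $e_1,\dots,e_k$ to a fiber form a resolution of the normal space. Generically, the restriction of $e_j$ is thus a foot-point map to a cone that is locally invariant under $K_1\times\dots\times K_d$. Being complex, this cone is locally invariant under the complexified group. That group has finitely many orbits in $\nu^1\oplus\dots\oplus\nu^d$, by (F1). Generically, therefore, the cone is open in a product $C'\times O_{p_1}\times\dots\times O_{p_d}$ with $C'\subset\nu^0$. By (F2), $e_j$ is the sum of a map $e_j^0(\eta^0)\in W_0$ and of some spectral terms of $\eta^1,\dots,\eta^d$. By parallel transport, the same formula holds on nearby fibers. The $e_j$ are mutually orthogonal, so no term occurs in two of them.

The nonzero maps among $e_1^0,\dots,e_k^0$ form a resolution of $W_0$ with at most $k$ terms, which is generically standard by induction. In a positive definite space the zeroth term of a standard resolution is also a sum of maps of elementary systems. To see this, enlarge the systems of type (E1) to type (E2), and add the projection onto the orthogonal complement of the subspaces used. Hence $e_1,\dots,e_k$ are sums of disjoint sets of maps of elementary systems in mutually orthogonal subspaces, as required.
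\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Strongly $2$-Hopf hypersurfaces with few symmetries}

We prove Corollary~\ref{cor:killing}. Let $W\cong\C^n$ be a positive definite hyperplane of $\V$, and let $g$ be a foot-point map to the cone $K=\{z_1^3+\dots+z_n^3=0\}\subset W$. Let $M$ be of type (i), with $e_1=g$ and $e_2=\pr_W-g$. It is locally invariant under the circle that rotates $W$ and fixes $W^\perp$.

Conversely, let $B\in\mathfrak u(\V)$ be tangent to $\tM$. The vectors $ie_j$ are the components of $iz$ in the eigenspaces of $A$, so the flow of $B$ commutes with $e_1$ on $\tM$. Hence $B$ is tangent to an open part of $K$. For $n\geq3$ the cubic is irreducible and spans $W$. So $B$ preserves $W$, and $\sum z_j^2(Bz)_j$ is a multiple of $\sum z_j^3$. This forces $B\rvert_W$ to be scalar. Modulo scalars on $\V$, only the generator of the circle above remains. \qed

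\subsection{Envelopes in $\C H^n$}

In type (iii), the condition $(d\ell,\ell)=0$ says that $[\ell]$ is tangent to the contact distribution of the ideal boundary. Let $\Lambda$ be any submanifold of the boundary with this property and orthogonal to $K$, and let $\ell_0$ be a lift of $\Lambda$. Every positive function $\phi(y,r)$ with $\partial_r\phi\neq0$ gives an admissible $\Gamma=\{(\phi(y,r)\ell_0(y),r)\}$. The equations in (iii) then describe the envelope of the hypersurfaces
\[
\phi(y,|g(z)|)\,|(z,\ell_0(y))|=1,\qquad y\in\Lambda.
\]

We do not give a closed-form parametrization of all the submanifolds $\Gamma$ in type (iv), but two kinds are easy to write down. First, fix a null vector $\ell$, and let $\Gamma_0\subset\ell^\perp\times\R$ be a submanifold with $(f,f)=1$ and $(df,f)=0$ that is nowhere tangent to $(i\ell,0)$. Then the cylinder $\Gamma_0+\R(i\ell,0)$ is admissible, with $\eta=i\ell$.

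In the second kind, the ideal point $[\eta]$ moves when $n\geq3$. Write $z=(z',z_n)\in\C^{n-1,1}\oplus\C$, and let $\ell$ run over the light cone of $\R^{n-1,1}$. Take $f=(i\ell,1)$, $c=0$ and $\eta=(i\ell,0)$. The solutions of the equations in (iv) are the points $(x+is\ell,\,i\ip{x,\ell})\in\cS$, with $x\in\R^{n-1,1}$ and $s\in\R$. Hence the quartic
\[
\sum_{j=1}^{n-1}\bigl(\re z_j\bar z_n\bigr)^2=\bigl(\re z_0\bar z_n\bigr)^2,\qquad \re z_0\bar z_n\neq0,
\]
where $z_0$ is the timelike coordinate, is a strongly $2$-Hopf hypersurface of $\C H^n$.

\end{document}
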